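\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Almost sharp Moser-Trudinger inequality]{A direct proof of the almost sharp Moser-Trudinger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hang's almost sharp Moser-Trudinger inequality for continuous Riemannian metrics by integrating along line segments in a chart. The constant comes from one application of H\"older's inequality. Moser's inequality, symmetrization, cutoff functions and concentration compactness are not needed. Variants of the argument treat manifolds with boundary and Sobolev spaces of higher order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix an integer $n\geq 2$. Write $B_R$ for the open ball of radius $R$ about the origin of $\mathbb{R}^n$, and put
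\begin{equation*}
n'=\frac{n}{n-1},\qquad \omega=|\mathbb{S}^{n-1}|,\qquad a_n=n\,\omega^{\frac{1}{n-1}}.
\end{equation*}
Moser's theorem \cite{M} says that
\begin{equation}\label{moser}
\int_{B_R}e^{a_n|u|^{n'}}dx\leq c(n)R^n
\end{equation}
whenever $u\in W_0^{1,n}(B_R)$ and $\|\nabla u\|_{L^n}\leq 1$, and that $a_n$ cannot be increased. Inequalities in which $a_n$ is replaced by an arbitrary smaller number are called almost sharp. On smooth compact manifolds they go back to Cherrier \cite{C}. The value $a_n$ itself was reached there by Fontana \cite{F}, who combined the method of Adams \cite{A} with estimates for the Green's function.

Hang \cite[Theorem 1.1]{H} showed that the almost sharp inequality requires only a continuous metric, and that for such metrics the endpoint can fail \cite[Remark 1.2]{H}. His proof is by contradiction. It starts from \eqref{moser}, establishes exponential integrability of the weak limit of a sequence, and uses cutoff functions to obtain a concentration compactness principle in terms of the atoms of a defect measure. In other settings, sharp local inequalities have been made global by cutoff functions \cite{LL,YZ} or by truncation \cite{FMQ}. Rearrangement based on the isoperimetric profile gives a further approach \cite{B}.

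The purpose of this note is to prove Hang's theorem without any sharp inequality as input. We compare $u(x)$ with the average of $u$ over a ball of fixed radius about $x$. The difference is bounded by a Riesz potential of $|\nabla u|$, with the same constant $1/\omega$ as for functions of compact support. The average is bounded by the $L^1$ norm of $u$, and an additive constant is harmless below the endpoint. So there is nothing to cut off, and the metric enters only through a comparison of norms.

Both ingredients of the local estimate are classical. The pointwise bound is a form of Sobolev's integral representation (compare \cite[Lemma 7.16]{GT}). Splitting the Riesz kernel at a variable radius is how Hedberg \cite{He} obtained almost sharp exponential integrability of Riesz potentials. He controls the inner part by the maximal function, whereas we use Minkowski's and Chebyshev's inequalities, as in the weak type estimate in \cite[Chapter V, \S 1]{S}. Our contribution is the observation that these two steps already give Hang's theorem.

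The rest of this section contains the complete proof. Sections \ref{sec2} and \ref{sec3}, which are not needed for it, deal with boundaries and with higher derivatives. As usual, manifolds are assumed to be connected.

We begin with the estimate on a ball. Note that $u$ satisfies no boundary condition.

\begin{lemma}\label{lem1}
Suppose $u\in W^{1,n}(B_2)$, $\|\nabla u\|_{L^n(B_2)}\leq 1$ and $\|u\|_{L^1(B_2)}\leq K$. Set $A=1+K/|B_1|$. Then
\begin{equation}\label{tail}
\left|\{x\in B_1:|u(x)|>A+t\}\right|\leq e^{-a_nt^{n'}}\qquad\text{for all }t>0.
\end{equation}
Consequently, for $0<b<a_n$,
\begin{equation}\label{local}
\int_{B_1}e^{b|u|^{n'}}dx\leq c(n,b,K).
\end{equation}
\end{lemma}

\begin{proof}
If $u$ is smooth, $x\in B_1$, $\theta\in\mathbb{S}^{n-1}$ and $0<s<1$, then
\begin{equation*}
|u(x)|\leq |u(x+s\theta)|+\int_0^1|\nabla u(x+\rho\theta)|\,d\rho.
\end{equation*}
Average over $s\theta\in B_1$. The last term depends only on $\theta$, so polar coordinates give
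\begin{equation}\label{point}
|u(x)|\leq\frac{\|u\|_{L^1(B_2)}}{|B_1|}+\frac{1}{\omega}\int_{B_1}\frac{|\nabla u(x+y)|}{|y|^{n-1}}\,dy.
\end{equation}
Since $|y|^{1-n}$ is integrable on $B_1$, both sides converge in $L^n(B_1)$ under approximation in $W^{1,n}(B_2)$. Thus \eqref{point} holds almost everywhere for every $u\in W^{1,n}(B_2)$.

Given $t>0$, define $r\in(0,1)$ by $r^n=e^{-a_nt^{n'}}$. Write the last term of \eqref{point} as $I(x)+J(x)$, where $I$ comes from $|y|<r$ and $J$ from $r\leq|y|<1$. By H\"older's inequality and the choice of $r$,
\begin{equation*}
J(x)\leq\frac1\omega\left(\int_{B_1\setminus B_r}\frac{dy}{|y|^n}\right)^{\frac{1}{n'}}
=\omega^{-\frac1n}\left(\log\frac1r\right)^{\frac{1}{n'}}=t.
\end{equation*}
By Minkowski's integral inequality,
\begin{equation*}
\|I\|_{L^n(B_1)}\leq\frac1\omega\int_{B_r}\frac{dy}{|y|^{n-1}}=r.
\end{equation*}
Up to a null set, $|u|>A+t$ forces $I>1$. By Chebyshev's inequality this happens on a set of measure at most $r^n$, which proves \eqref{tail}.

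Finally, summing over the sets where $A+k<|u|\leq A+k+1$, we obtain
\begin{equation*}
\int_{B_1}e^{b|u|^{n'}}dx\leq|B_1|\,e^{b(A+1)^{n'}}+\sum_{k=1}^{\infty}e^{b(A+k+1)^{n'}-a_nk^{n'}}.
\end{equation*}
The series converges because $b<a_n$.
\end{proof}

On a Riemannian manifold $(M,g)$ we denote the volume measure by $\mu$, the gradient by $\nabla_g$, and the $\mu$-average of $u$ over a measurable set $E$ by $u_E$. Constants may depend on $(M,g)$. We will use the ordinary Poincar\'e inequality on a compact manifold,
\begin{equation}\label{poincare}
\|u-u_M\|_{L^1(M)}\leq c\,\|\nabla_gu\|_{L^n(M)}.
\end{equation}
Continuity of $g$ is enough for this. Indeed, cover $M$ by finitely many coordinate balls. The Euclidean Poincar\'e inequality applies on each of them, so the averages of $u$ over two overlapping balls differ by at most $c\|\nabla_gu\|_{L^n}$, and any two balls are joined by a chain of overlapping ones.

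\begin{theorem}[{Hang \cite[Theorem 1.1]{H}}]\label{thm1}
Let $M$ be a compact $C^1$ manifold of dimension $n$ without boundary, and let $g$ be a continuous Riemannian metric on it. For $0<a<a_n$ and $\delta>0$ there is a finite constant $c(a,\delta)$ such that
\begin{equation}\label{main}
\int_M\exp\left(a\frac{|u|^{n'}}{\|\nabla_gu\|_{L^n}^{n'}}\right)d\mu\leq c(a,\delta)
\end{equation}
for every $u\in W^{1,n}(M)\setminus\{0\}$ which has $u_E=0$ for some set $E$ with $\mu(E)\geq\delta$.
\end{theorem}

\begin{proof}
Normalize $\|\nabla_gu\|_{L^n}=1$. Since $|u_M|=|(u-u_M)_E|\leq\delta^{-1}\|u-u_M\|_{L^1}$, inequality \eqref{poincare} gives
\begin{equation}\label{L1}
\|u\|_{L^1(M)}\leq\left(1+\frac{\mu(M)}{\delta}\right)\|u-u_M\|_{L^1(M)}\leq c(\delta).
\end{equation}

Fix $\lambda>1$ with $b=a\lambda^{n'}<a_n$. About any point of $M$, take coordinates in which the point is the origin and $g_{ij}(0)=\delta_{ij}$. By continuity of $g$ there is an $R>0$, independent of $u$, such that on $B_{2R}$
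\begin{equation*}
|\nabla u|^n\,dx\leq\lambda^n|\nabla_gu|_g^n\,d\mu,\qquad \tfrac12\,dx\leq d\mu\leq2\,dx.
\end{equation*}
The Euclidean $n$-energy is invariant under dilations. Hence $w(x)=u(Rx)/\lambda$ satisfies $\|\nabla w\|_{L^n(B_2)}\leq1$, and $\|w\|_{L^1(B_2)}\leq2R^{-n}c(\delta)$ by \eqref{L1}. Lemma \ref{lem1} now yields
\begin{equation*}
\int_{B_R}e^{a|u|^{n'}}d\mu\leq2R^n\int_{B_1}e^{b|w|^{n'}}dx\leq c(n,b,R,\delta).
\end{equation*}
Finitely many of these coordinate balls $B_R$ cover $M$, and their choice depends only on $(M,g)$ and $a$. Adding the estimates gives \eqref{main}.
\end{proof}

\begin{remark}
The hypothesis $u_E=0$ was used only to obtain \eqref{L1}. The same proof therefore bounds $\int_Me^{a|u|^{n'}}d\mu$ by $c(a,K)$ for all $u$ with $\|\nabla_gu\|_{L^n}\leq1$ and $\|u\|_{L^1}\leq K$.
\end{remark}

\section{Functions on manifolds with boundary}\label{sec2}

Near a boundary point we use only the segments that point inward. Let $B_R^+=\{x\in B_R:x_n>0\}$ and
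\begin{equation*}
a_n^+=n\left(\frac\omega2\right)^{\frac1{n-1}}=2^{-\frac1{n-1}}a_n.
\end{equation*}

\begin{lemma}\label{lem2}
Lemma \ref{lem1} remains true with $B_1^+$, $B_2^+$, $a_n^+$ in place of $B_1$, $B_2$, $a_n$.
\end{lemma}

\begin{proof}
If $x,y\in B_1^+$, the segment from $x$ to $x+y$ lies in $B_2^+$. We may therefore repeat the proof of Lemma \ref{lem1} with $\theta$ in the open upper hemisphere. All balls become half balls and $\omega$ becomes $\omega/2$, which turns $a_n$ into $a_n^+$.
\end{proof}

This recovers \cite[Theorem 2.1]{H} and the case $\kappa=0$ of \cite[Theorem 2.2]{H}.

\begin{theorem}\label{thm2}
Let $M$ be a compact $C^1$ manifold of dimension $n$ with nonempty boundary, equipped with a continuous Riemannian metric $g$.
\begin{enumerate}
\item For $0<a<a_n^+$, inequality \eqref{main} holds for all $u\in W^{1,n}(M)\setminus\{0\}$ having $u_E=0$ for some $E$ with $\mu(E)\geq\delta>0$.
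\item For $0<a<a_n$, inequality \eqref{main} holds for all $u\in W_0^{1,n}(M)\setminus\{0\}$, with a constant $c(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalize $\|\nabla_gu\|_{L^n}=1$. The $L^1$ norm of $u$ is bounded, by \eqref{L1} in case (1) and by the Poincar\'e inequality for $W_0^{1,n}(M)$ in case (2). Choose $\lambda>1$ so that $b=a\lambda^{n'}$ is still below $a_n^+$, respectively $a_n$. Interior points are treated as in Theorem \ref{thm1}.

At a boundary point take a half ball chart. The Gram-Schmidt process applied to $\partial_1,\dots,\partial_n$ gives a linear change of coordinates that preserves the half space and makes $g_{ij}(0)=\delta_{ij}$. Define $R$ and $w$ as before, so that $w$ is now a function on $B_2^+$. In case (1), apply Lemma \ref{lem2} to $w$. In case (2), extend $w$ by zero to $B_2$ and apply Lemma \ref{lem1}. A finite cover completes the proof.
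\end{proof}

\section{Sobolev spaces of higher order}\label{sec3}

Let $2\leq m<n$ be an integer, $p=\frac nm$ and $p'=\frac{n}{n-m}$. Put $\nabla^m=\Delta^{m/2}$ for even $m$ and $\nabla^m=\nabla\Delta^{(m-1)/2}$ for odd $m$, and define $\nabla_g^m$ in the same way from a metric $g$. The fundamental solutions of the powers of $\Delta$ give, for $v\in C_c^\infty(\mathbb{R}^n)$,
\begin{equation}\label{rep}
|v(x)|\leq\gamma\int_{\mathbb{R}^n}\frac{|\nabla^mv(x+y)|}{|y|^{n-m}}\,dy
\end{equation}
(see \cite{A}), where
\begin{equation*}
\gamma=\frac{\Gamma(\frac{n-m}2)}{\pi^{\frac n2}2^m\Gamma(\frac m2)}\quad(m\text{ even}),\qquad
\gamma=\frac{\Gamma(\frac{n-m+1}2)}{\pi^{\frac n2}2^m\Gamma(\frac{m+1}2)}\quad(m\text{ odd}).
\end{equation*}
Adams' sharp constant is $a_{m,n}=\frac n\omega\gamma^{-p'}$. We use \eqref{rep}, but not Adams' inequality. A cutoff function is convenient here, and the next lemma leaves room for the error it creates.

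\begin{lemma}\label{lem3}
Let $q>p$ and $v\in W_0^{m,p}(B_{1/2})$. Suppose $|\nabla^mv|\leq f+h$, where $f,h\geq0$, $\|f\|_{L^p}\leq1$ and $\|h\|_{L^q}\leq K$. Then for $0<b<a_{m,n}$,
\begin{equation*}
\int_{B_{1/2}}e^{b|v|^{p'}}dx\leq c(m,n,q,b,K).
\end{equation*}
\end{lemma}

\begin{proof}
Extend $v$, $f$ and $h$ by zero. By approximation \eqref{rep} holds for almost every $x\in B_{1/2}$, and only $|y|<1$ contributes. Since $(n-m)\frac{q}{q-1}<n$, H\"older's inequality bounds the contribution of $h$ by $c_1K$, with $c_1=c_1(m,n,q)$.

Given $t>0$, split the contribution of $f$ at the radius $r$ defined by $r^n=e^{-a_{m,n}t^{p'}}$. The outer part is at most $\gamma(\omega\log\frac1r)^{1/p'}=t$. The inner part has $L^p$ norm at most $\gamma\omega r^m/m$, so it exceeds $\gamma\omega/m$ on a set of measure at most $r^{mp}=r^n$. Therefore
\begin{equation*}
\left|\left\{|v|>c_1K+\frac{\gamma\omega}m+t\right\}\right|\leq e^{-a_{m,n}t^{p'}},
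\end{equation*}
and we sum over level sets as in Lemma \ref{lem1}.
\end{proof}

The following statement contains \cite[Theorems 3.1 and 4.1]{H}.

\begin{theorem}\label{thm3}
Let $M$ be a compact $C^m$ manifold of dimension $n$ without boundary, with a $C^{m-1}$ Riemannian metric $g$. Let $0<a<a_{m,n}$. If $u\in W^{m,p}(M)\setminus\{0\}$ has $u_E=0$ for some $E$ with $\mu(E)\geq\delta>0$, then
\begin{equation*}
\int_M\exp\left(a\frac{|u|^{p'}}{\|\nabla_g^mu\|_{L^p}^{p'}}\right)d\mu\leq c(a,\delta).
\end{equation*}
\end{theorem}

\begin{proof}
Normalize $\|\nabla_g^mu\|_{L^p}=1$. We use the standard elliptic estimate
\begin{equation*}
\|w-w_M\|_{W^{k+2,p}(M)}\leq c\,\|\Delta_gw\|_{W^{k,p}(M)},\qquad w\in W^{k+2,p}(M),\quad 0\leq k\leq m-2,
\end{equation*}
which follows from \cite[Chapter 9]{GT} and the fact that harmonic functions on $M$ are constant. Iterating it, and finishing with the Poincar\'e inequality when $m$ is odd, gives $\|u-u_M\|_{W^{m,p}}\leq c$. As in \eqref{L1}, we deduce $\|u\|_{W^{m,p}}\leq c(\delta)$.

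Fix $\lambda>1$ with $a\lambda^{p'}<a_{m,n}$. About a given point, fix coordinates with $g_{ij}(0)=\delta_{ij}$. The operator $\nabla_g^m$ has continuous coefficients, and at the origin its principal part is $\nabla^m$. Given $\varepsilon>0$, take $R\leq\frac12$ small and $\varphi\in C_c^\infty(B_R)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $B_{R/2}$. Then on $B_R$ we have $|\nabla^m(\varphi u)|\leq f+h$, where
\begin{equation*}
f=(1+\varepsilon)|\nabla_g^mu|_g+\varepsilon|D^mu|,\qquad h=c(\varphi)\sum_{k<m}|D^ku|.
\end{equation*}
Choosing first $\varepsilon$ and then $R$ small, independently of $u$, we get $\|f\|_{L^p(B_R,dx)}\leq\lambda$. By the Sobolev embedding, $h$ is bounded in $L^q(B_R)$ for $q=\frac{np}{n-p}>p$, again independently of $u$. Lemma \ref{lem3}, applied to $v=\varphi u/\lambda$, bounds the integral of $e^{a|u|^{p'}}$ over $B_{R/2}$. Finitely many such balls cover $M$.
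\end{proof}

\end{document}
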